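\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CB}{\mathbf{C}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sn}{\mathrel{{\triangleleft}{\triangleleft}}}
\DeclareMathOperator{\Sub}{\mathbf{Sub}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conUn}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Subnormalizers in $p$-solvable groups]{A short proof of Souza's theorem on subnormalizers in $p$-solvable groups}
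\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Souza has proved Moret\'o's strong subnormalizer conjecture for those $p$-elements of a $p$-solvable group whose subnormalizer subset is a subgroup. We give a short proof of this theorem, by an induction which needs only the ordinary Glauberman correspondence. In place of the Dade--Turull correspondence we use an extension theorem of Dade, for which we include an elementary proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $x \in G$ a $p$-element. Moret\'o \cite{Mor} has conjectured that the values of the irreducible characters of $G$ at $x$ are governed by one subgroup, the \emph{subnormalizer} $\Sub_G(x)$. This is the subgroup generated by the \emph{subnormalizer subset} $\{g \in G \mid \langle x \rangle \sn \langle x, g \rangle\}$. Put $\Irr^x(G) = \{\chi \in \Irr(G) \mid \chi(x) \neq 0\}$.

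\begin{conUn}[Subnormalizer conjecture]
Some bijection $f: \Irr^x(G) \to \Irr^x(\Sub_G(x))$ preserves both the $p$-part of the degree and the field generated by the value at $x$.
\end{conUn}

The \emph{strong} form, which does not hold in every group, asks that $f(\chi)(x) = \pm\chi(x)$. When $x$ lies in only one Sylow $p$-subgroup $P$, the subnormalizer is $\NB_G(P)$ and one speaks of the \emph{picky conjecture}. The work of Malle, Schaeffer Fry and Mart\'inez Madrid on groups of Lie type and symmetric groups is surveyed in \cite{Mor}. For $p$-solvable groups and odd $p$, the strong picky conjecture is a theorem of Moret\'o, Navarro and Rizo \cite{MNR}. Our purpose is to give a short proof of the following generalization of it, the main result of Souza \cite{Souza}.

\begin{thmA}[Souza]
Suppose that $p$ is odd, that $G$ is $p$-solvable, and that $x$ is a $p$-element of $G$ with $\langle x \rangle \sn \Sub_G(x)$. Then there are a bijection
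\[
f: \Irr^x(G) \to \Irr^x(\Sub_G(x))
\]
and signs $\epsilon_\chi$ with $f(\chi)(1)_p = \chi(1)_p$ and $f(\chi)(x) = \epsilon_\chi \chi(x)$ for all $\chi \in \Irr^x(G)$.
\end{thmA}

The proofs in \cite{MNR} and \cite{Souza} start at the top of $G$. They choose a $p'$-section $K/L$ with $G = K\Sub_G(x)$ and build a bijection above the relative Glauberman correspondence for $K/L$, which has to be followed through three successive reductions. In \cite{Souza}, that correspondence must first be extended to intermediate subgroups and shown to preserve inertia groups.

We start at the bottom instead. Of the subgroup $H = \Sub_G(x)$ we retain only two properties: $x \in \OB_p(H)$, and $x$ fixes exactly one coset of $H$ in $G$. These pass to subgroups and quotients, and they let us compare $G$ and $KH$ above the \emph{same} character of a normal subgroup $K$. No relative Glauberman correspondence is then needed. The fixed point property was recorded in \cite[Proposition 2.5]{MNR}. Induction on the index of a normal subgroup is familiar from work on the McKay conjecture, such as \cite{IMN}. From \cite{MNR} and \cite{Souza} we also take the idea of treating many elements at once, with a common sign determined by a multiplicity modulo $p$.

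The deepest ingredient of the earlier proofs is the Dade--Turull correspondence, including its compatibility with canonical extensions, which is drawn from \cite{Turull}. We need only the following statement, which goes back to \cite{Dade}.

\begin{thmB}[Dade]
Let $N$ be a normal $p'$-subgroup and $Q$ a $p$-subgroup of $G$. If $\theta \in \Irr(N)$ extends to $G$, then its $Q$-Glauberman correspondent has an extension to $\NB_G(Q)$ with $Q$ in its kernel.
\end{thmB}

This is usually obtained from the theory of endo-permutation modules (see \cite{Dade, Puig, Turull}). We prove it by counting Jordan blocks. As a result, our proof of Theorem A quotes nothing beyond the character theory in \cite{Is} and the basic property of Hilbert series.

\section{Preliminary results}

Notation for characters is as in \cite{Is}; in particular, $o(\chi)$ is the order of $\det\chi$. If $L \unlhd G$ and $\Theta \subseteq \Irr(L)$, then $\Irr(G \mid \Theta)$ is the set of irreducible characters of $G$ lying over a member of $\Theta$. Each $\chi \in \Irr(G)$ is induced from the inertia group of an irreducible constituent of $\chi_L$, so
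\begin{equation}\label{fixed}
\chi(y) \neq 0 \quad\Longrightarrow\quad y \text{ fixes an irreducible constituent of } \chi_L.
\end{equation}

Let $\mathcal{A}$ and $\mathcal{B}$ be sets of characters of two groups, both containing a set $X$. We write $\mathcal{A} \sim_X \mathcal{B}$ if, after discarding some characters which vanish identically on $X$, there are a bijection $f: \mathcal{A} \to \mathcal{B}$ and signs $\epsilon_\chi$ with
\[
f(\chi)(1)_p = \chi(1)_p \quad\text{and}\quad f(\chi)(y) = \epsilon_\chi\chi(y) \text{ for all } y \in X.
\]
One may then discard all such characters, since $f$ pairs off those that remain. The relation is transitive, is compatible with disjoint unions, and persists when $X$ is replaced by a subset.

For $L \leq H \leq G$ with $L \unlhd G$, we define
\[
X(G,H,L) = \{y \in H \mid yL \in \OB_p(H/L), \text{ and } y^g \notin H \text{ for all } g \in G \setminus H\}.
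\]
This set is stable under $H$-conjugation, and it is the full preimage of $X(G/L, H/L, 1)$.

\begin{lem}\label{sylow}
Let $X = X(G,H,L)$, let $L \leq T \leq G$, and suppose that $x \in X \cap T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The indices $|G:H|$ and $|T : T \cap H|$ are prime to $p$.
\item If $y \in X$ and $g \in G$ satisfy $y^g \in T$, then $g \in HT$.
\item $X \cap T \subseteq X(T, T \cap H, L)$, and $X \subseteq X(G, KH, K)$ whenever $L \leq K \unlhd G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P/L \in \Syl_p(T/L)$ contain $xL$. An element normalizing $P \cap H$ conjugates $x$ into $H$, and so lies in $H$. Thus $(P \cap H)/L$ is self-normalizing in the $p$-group $P/L$, whence $P \leq H$. This and the case $T = G$ give (i). In (ii), Sylow's theorem gives $t \in T$ with $y^{gt} \in P \leq H$, so $gt \in H$. The first inclusion in (iii) is clear. The second follows from (ii) with $T = KH$, since $KH/K$ is a quotient of $H/L$.
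\end{proof}

The next lemma reduces our problem to invariant characters. For picky elements, the first paragraph of its proof corresponds to \cite[Lemma 4.3]{MNR}.

\begin{lem}\label{clifford}
Let $X = X(G,H,L)$ and let $\Theta \subseteq \Irr(L)$ be $G$-stable. Suppose that
\[
\Irr(G_\theta \mid \theta) \sim_{X(G_\theta, H_\theta, L)} \Irr(H_\theta \mid \theta) \quad\text{for all } \theta \in \Theta.
\]
Then $\Irr(G \mid \Theta) \sim_X \Irr(H \mid \Theta)$.
\end{lem}

\begin{proof}
By \eqref{fixed}, only those members of $\Theta$ which are fixed by some element of $X$ matter. Let $\eta$ and $\theta = \eta^g$ be two of them, where $g \in G$, and let $y \in X$ fix $\eta$. Then $y^g \in G_\theta$, so $g \in HG_\theta$ by Lemma \ref{sylow}(ii), and $\eta$ and $\theta$ are already $H$-conjugate. It therefore suffices to prove that $\Irr(G \mid \theta) \sim_X \Irr(H \mid \theta)$ when $T = G_\theta$ meets $X$.

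Put $U = H_\theta$. By Lemma \ref{sylow}(iii), we have $\Irr(T \mid \theta) \sim_{X \cap T} \Irr(U \mid \theta)$, say through $f$. Let $y \in X$. By Lemma \ref{sylow}(ii), every coset $gT$ with $y^g \in T$ has a representative in $H$. So, for characters $\psi$ of $T$ and $\mu$ of $U$,
\[
\psi^G(y) = \sum \psi(y^h) \quad\text{and}\quad \mu^H(y) = \sum \mu(y^h),
\]
where both sums run over the cosets $hU$ in $H$ with $y^h \in U$. All these $y^h$ lie in $X \cap T$. Hence characters vanishing on $X \cap T$ induce to characters vanishing on $X$, and $f(\psi)^H = \epsilon_\psi\psi^G$ on $X$. Also $|G:T|_p = |H:U|_p$, by Lemma \ref{sylow}(i). By the Clifford correspondence, $\psi^G \mapsto f(\psi)^H$ is the required bijection.
\end{proof}

Finally, we recall the standard central extension attached to a character triple (compare \cite[Theorem 11.28]{Is}).

\begin{lem}\label{central}
Let $L \unlhd G$ and let $\xi \in \Irr(L)$ be $G$-invariant. There are a finite group $\tilde G$ with $L \unlhd \tilde G$ and an epimorphism $\tilde G \to G$ which is the identity on $L$ and has central kernel $Z$ of order $\xi(1)|L|$, such that $\xi$ has an extension $\tilde\xi$ to $\tilde G$ with $o(\tilde\xi)$ dividing $|L|$.
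\end{lem}

\begin{proof}
Let $\rho$ afford $\xi$, and let $\tilde G$ consist of the pairs $(g, A) \in G \times \mathrm{GL}_{\xi(1)}(\mathbb{C})$ with $(\det A)^{|L|} = 1$ and $A\rho(l)A^{-1} = \rho(glg^{-1})$ for all $l \in L$. The projection to $G$ is onto because $\xi$ is invariant, and its kernel is as stated by Schur's lemma. Identify $l \in L$ with $(l, \rho(l))$, and put $\tilde\xi(g,A) = \operatorname{tr} A$.
\end{proof}

In this situation, we write $\tilde U$ for the preimage of a subgroup $U \leq G$, we identify $Z$ with $ZL/L$, and we let $\zeta \in \Irr(Z)$ lie under $\tilde\xi$. The characters of $U$ are those of $\tilde U$ with $Z$ in their kernel. So, if $L \leq U$, Gallagher's theorem \cite[Corollary 6.17]{Is} gives a bijection
\begin{equation}\label{gallagher}
\Irr(\tilde U/L \mid \bar\zeta) \to \Irr(U \mid \xi), \qquad \beta \mapsto \tilde\xi_{\tilde U}\,\beta.
\end{equation}

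\section{Extensions and the Glauberman correspondence}

Let a $p$-group $Q$ act on a $p'$-group $N$, let $C = \CB_N(Q)$, and let $\Irr_Q(N)$ be the set of $Q$-invariant members of $\Irr(N)$. We use two classical facts \cite[Theorems 13.1, 13.6 and 13.14]{Is}.

\begin{enumerate}[label=(G\arabic*)]
\item There is a bijection $\pi_Q: \Irr_Q(N) \to \Irr(C)$, the Glauberman correspondence, where $\pi_Q(\theta)$ is the only irreducible constituent of $\theta_C$ of multiplicity prime to $p$. If $Q_0 \unlhd Q$, then $\pi_Q(\theta) = \pi_{Q/Q_0}(\pi_{Q_0}(\theta))$.
\item Let $Q = \langle y \rangle$ and $\varphi = \pi_Q(\theta)$, and let $\hat\theta$ be the unique extension of $\theta$ to $NQ$ with $p \nmid o(\hat\theta)$. There is a sign $\epsilon \equiv [\theta_C, \varphi] \pmod p$ such that $\hat\theta(cy) = \epsilon\varphi(c)$ for all $c \in C$.
\end{enumerate}

To prove Theorem B, we will construct modules for $\NB_G(Q)$ which restrict to multiples of $\pi_Q(\theta)$, with multiplicities whose greatest common divisor is $1$. The tool is the universal $p$-nilpotent operator of Friedlander and Pevtsova \cite{FP}, in the basis-free form of \cite{Fr}. We prove what we need about it.

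Let $k$ be an algebraically closed field of characteristic $p$ and let $Q$ be an elementary abelian $p$-group. Let $S = k[t_a \mid a \in Q]$ be a polynomial ring, graded by degree, with field of fractions $F$. Put
\[
u = \sum_{a \in Q} t_a(a-1) \in SQ,
\]
so that $u^p = 0$. If $M$ is a finite-dimensional $kQ$-module, then $u$ acts on $S \otimes_k M$, raising degrees by one, and we obtain a finitely generated graded $S$-module
\[
\HH(M) = \ker u/\im u^{p-1} = \bigoplus_{j \geq 0} \HH_j(M).
\]
Let $b(M) = \dim_F(F \otimes_S \HH(M))$ be its rank. This is the number of Jordan blocks of $u$ on $F \otimes_k M$ which are \emph{short}, that is, of size less than $p$. It is additive on direct sums.

Any finitely generated graded $S$-module $\mathcal{M} = \bigoplus_{j \geq 0}\mathcal{M}_j$ satisfies
\begin{equation}\label{hilbert}
(1-z)^{|Q|}\sum_{j \geq 0} (\dim_k \mathcal{M}_j)z^j = r(z) \in \mathbb{Z}[z], \qquad r(1) = \operatorname{rank}\mathcal{M}.
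\end{equation}
(This is clear for free modules, and follows in general from Hilbert's syzygy theorem.) Thus the dimensions of the $\mathcal{M}_j$ determine the rank, and their greatest common divisor divides it.

Part (ii) below is related to the results of \cite{FPS} on generic Jordan types of tensor products.

\begin{lem}\label{jordan}
Let $M$ be a finite-dimensional $kQ$-module.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M$ is the permutation module on a $Q$-set without fixed points, then $b(M) = 0$.
\item $b(M) \leq b(\End_k(M))$, where $Q$ acts on $\End_k(M)$ by conjugation.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that the $Q$-set is $Q/Q_0$, with $Q_0 < Q$. An element $a \in Q \setminus Q_0$ has only cycles of length $p$ on it, so $(a-1)^{p-1}$ has rank $\dim M/p$. This operator is a specialization of $u^{p-1}$, which therefore has rank at least $\dim M/p$ over $F$. So no block is short.

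(ii) Consider the $S$-linear operators on $S \otimes_k \End_k(M)$ given by
\[
\gamma(f) = \sum_{a \in Q} t_a(afa^{-1} - f), \qquad \delta(f) = uf - fu = \sum_{a \in Q} t_a(af - fa).
\]
Here $\gamma$ is the operator which defines $\HH(\End_k(M))$. As $Q$ is abelian, the rule
\[
\sigma(t_{a_1}\cdots t_{a_j} \otimes f) = t_{a_1}\cdots t_{a_j} \otimes fa_1\cdots a_j
\]
defines a degree-preserving $k$-linear bijection, and $\sigma\gamma = \delta\sigma$. Hence $\delta^p = 0$, and the $S$-modules $\ker\delta/\im\delta^{p-1}$ and $\HH(\End_k(M))$ have the same dimension in each degree. By \eqref{hilbert} they have the same rank. So $\delta$ has exactly $b(\End_k(M))$ short blocks on $\End_F(F \otimes_k M)$.

Now write $F \otimes_k M = \bigoplus B_i$ as a sum of Jordan blocks for $u$. Each summand $\Hom_F(B_i, B_j)$ of $\End_F(F \otimes_k M)$ is $\delta$-stable. If $B_i$ is short, then $\Hom_F(B_i, B_i)$ has dimension prime to $p$, so $\delta$ has a short block on it. The inequality follows.
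\end{proof}

\begin{proof}[Proof of Theorem B]
Write $H = \NB_G(Q)$, $C = \CB_N(Q) = N \cap H$, $\varphi = \pi_Q(\theta)$ and $d = \varphi(1)$. By (G1), $\varphi$ is $H$-invariant. It is enough to find some extension of $\varphi$ to $H$. Indeed, since $p \nmid d$, we can multiply it by a linear character of $p$-power order to get an extension whose determinant has $p'$-order. In a representation affording the latter, $Q$ acts by scalars (Schur's lemma) with determinant $1$, and hence trivially.

We use induction on $|Q|$. If $Q$ is not elementary abelian, then $Q_0 = \Phi(Q)$ satisfies $1 < Q_0 < Q$ and $H \leq \NB_G(Q_0)$. We apply the inductive hypothesis to $Q_0$ in $G$ and then to $Q/Q_0$ in $\NB_G(Q_0)/Q_0$, and we are done by (G1). So let $Q$ be elementary abelian.

For $p'$-groups, we identify Brauer characters with ordinary characters \cite[Theorem 15.13]{Is}. Reducing an extension of $\theta$ modulo $p$ gives a $kG$-module $V$ such that $V_N$ is simple and affords $\theta$. Let $e_\theta \in kN$ and $e \in kC$ be the central primitive idempotents belonging to $\theta$ and $\varphi$. Then $W = eV$ is a $kH$-module. Its restriction to $C \times Q$ has the form $V_\varphi \otimes_k M$, where $V_\varphi$ affords $\varphi$ and $M$ is a $kQ$-module of dimension $[\theta_C, \varphi]$.

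We claim that $b(M) = 1$. Let $Q$ act on $kN$ by conjugation. Then $\End_k(V) \cong kNe_\theta$, so the $kQ$-module $\End_k(W) \cong e(kNe_\theta)e$ is a direct summand of
\[
e(kN)e = e(kC) \oplus e\,k[N \setminus C]\,e.
\]
The first term is a trivial module of dimension $d^2$. The second is a direct summand of $k[N \setminus C]$, so it has no short blocks, by Lemma \ref{jordan}(i). Since $\End_k(W)$ is a sum of $d^2$ copies of $\End_k(M)$, we get $b(\End_k(M)) \leq 1$. Now $b(M) \leq 1$ by Lemma \ref{jordan}(ii), and equality holds because $p \nmid \dim M$.

Let $H$ act on $S$ by $h \cdot t_a = t_{hah^{-1}}$, and diagonally on $S \otimes_k W$. This action preserves degrees and commutes with $u$, and $C$ acts trivially on $S$. Thus $\HH_j(W)$ is a $kH$-module whose restriction to $C$ affords $m_j\varphi$, where $m_j = \dim_k \HH_j(M)$. By the claim and \eqref{hilbert}, the greatest common divisor of the $m_j$ is $1$.

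By \cite[Corollary 11.31]{Is}, $\varphi$ extends to $H$ if it extends to $R$ whenever $R/C \in \Syl_q(H/C)$ for a prime $q$. For $q = p$ it does so by coprimeness \cite[Corollary 6.28]{Is}. For $q \neq p$, choose $j$ with $q \nmid m_j$. As $R$ is a $p'$-group, $\HH_j(W)$ affords an ordinary character of $R$ which restricts to $m_j\varphi$. Some irreducible constituent $\eta$ of this character has $\eta(1)/d$ prime to $q$. But $\eta(1)/d$ divides $|R:C|$ by \cite[Corollary 11.29]{Is}, so $\eta$ extends $\varphi$.
\end{proof}

\section{Normal $p'$-supplement}

We can now settle the case to which Theorem A will be reduced. It plays the role of \cite[Theorem 3.1]{MNR} and \cite[Theorem 6.2]{Souza}, and the sign is found as it is there.

\begin{pro}\label{coprime}
Let $p$ be odd and let $G = NH$, where $H \leq G$ and $N$ is a normal $p'$-subgroup of $G$. Let $Q$ be a normal $p$-subgroup of $H$, and put $C = N \cap H$ and $Y = \{y \in Q \mid \CB_N(y) \leq H\}$. Then $\Irr(G) \sim_{CY} \Irr(H)$.
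\end{pro}

\begin{proof}
We may assume that $Y \neq \emptyset$. Since $[C,Q] \leq N \cap Q = 1$, we have $C = \CB_N(Q) = \CB_N(y)$ for each $y \in Y$. By (G1), the sets $\Irr_Q(N) \subseteq \Irr_{\langle y \rangle}(N)$ have the same size. So they are equal, and $\pi_Q = \pi_{\langle y \rangle}$. By \eqref{fixed}, any $\chi \in \Irr(G)$ which does not vanish on $CY$ lies over a member of $\Irr_Q(N)$. Moreover, $\pi_Q$ is $H$-equivariant, so it matches the $G$-orbits on $\Irr_Q(N)$ with the $H$-orbits on $\Irr(C)$. It thus suffices to show that
\[
\Irr(G \mid \theta) \sim_{CY} \Irr(H \mid \varphi) \quad\text{for } \theta \in \Irr_Q(N) \text{ and } \varphi = \pi_Q(\theta).
\]

We have $G = G_\theta H$ and $G_\theta \cap H = H_\varphi$. Hence $|G : G_\theta| = |H : H_\varphi|$, and $(\psi^G)_H = (\psi_{H_\varphi})^H$ for every character $\psi$ of $G_\theta$. As $CY$ is an $H$-stable subset of $H_\varphi$, the Clifford correspondence lets us replace $G$ and $H$ by $G_\theta = NH_\varphi$ and $H_\varphi$. So assume that $\theta$ is $G$-invariant.

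Apply Lemma \ref{central} to $N$ and $\theta$, obtaining $\tilde G$, $Z$, $\tilde\theta$ and $\zeta$. Both $|Z|$ and $o(\tilde\theta)$ are prime to $p$. We identify $Q$ with the unique Sylow $p$-subgroup of its preimage, which is normal in $\tilde H$. The character $\theta \times \zeta$ of $N \times Z$ extends to $\tilde G$, and its $Q$-Glauberman correspondent is $\varphi \times \zeta$. By Theorem B, $\varphi \times \zeta$ has an extension $\tilde\varphi$ to $\tilde H$ with $Q$ in its kernel. Now (G2) gives
\[
\tilde\theta(cy) = \epsilon\varphi(c) = \epsilon\tilde\varphi(cy) \qquad (c \in C,\ y \in Y),
\]
where $\epsilon \equiv [\theta_C, \varphi] \pmod p$. Because $p$ is odd, the sign $\epsilon$ does not depend on $y$.

Identify $\tilde G/N$ with $\tilde H/C$, and let $\beta$ run over the irreducible characters of this group lying over $\bar\zeta$. As in \eqref{gallagher}, $\tilde\theta\beta \mapsto \tilde\varphi\beta$ is a bijection $\Irr(G \mid \theta) \to \Irr(H \mid \varphi)$. It multiplies values on $CY$ by $\epsilon$, and it preserves $p$-parts of degrees since $p \nmid \theta(1)\varphi(1)$.
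\end{proof}

\section{Proof of Theorem A}

The statement that we prove by induction is the following.

\begin{thm}\label{key}
Let $p$ be odd, and let $L \leq H \leq G$ with $L \unlhd G$ and $G/L$ $p$-solvable. Put $X = X(G,H,L)$. If $\xi \in \Irr(L)$ is $G$-invariant, then
\[
\Irr(G \mid \xi) \sim_X \Irr(H \mid \xi).
\]
\end{thm}

Let us first see that it implies Theorem A. The Sylow argument is that of \cite[Proposition 2.5]{MNR}.

\begin{proof}[Proof of Theorem A]
Let $H = \Sub_G(x)$. It suffices to show that $x \in X(G,H,1)$, for then Theorem \ref{key} with $L = 1$ gives $\Irr(G) \sim_{\{x\}} \Irr(H)$, which is the assertion. As $\langle x \rangle \sn H$, we have $x \in \OB_p(H)$.

If $x \in P \in \Syl_p(G)$, then $\langle x \rangle \sn \NB_G(P)$, so $\NB_G(P) \leq H$. Fix such a $P$, and suppose that $x^g \in H$ for some $g \in G$. Then $x^{gh} \in P$ for some $h \in H$. The Sylow subgroup $P^{(gh)^{-1}}$ contains $x$, so it lies in $H$ and equals $P^{h'}$ for some $h' \in H$. Thus $h'gh \in \NB_G(P) \leq H$, and $g \in H$, as required.
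\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We use induction on $|G:L|$, and may assume that $L < G$ and $X \neq \emptyset$.

\smallskip
\emph{Step 1: we may assume that $L$ is central.} Apply Lemma \ref{central} to $L$ and $\xi$. The group $\tilde G/L$ has $Z$ as a central subgroup with quotient $G/L$. So $X$ and $X' = X(\tilde G/L, \tilde H/L, Z)$ have the same preimage in $\tilde G$. If
\[
\Irr(\tilde G/L \mid \bar\zeta) \sim_{X'} \Irr(\tilde H/L \mid \bar\zeta),
\]
then multiplication by $\tilde\xi$ gives $\Irr(G \mid \xi) \sim_X \Irr(H \mid \xi)$, by \eqref{gallagher}. Since the index $|G:L|$ is unchanged, we may take $L$ to be central.

\smallskip
Now let $K/L$ be a minimal normal subgroup of $G/L$, and put $J = KH$.

\smallskip
\emph{Step 2: $\Irr(G \mid \xi) \sim_X \Irr(J \mid \xi)$.} For each $\theta \in \Theta = \Irr(K \mid \xi)$, we have $|G_\theta : K| < |G:L|$, so the inductive hypothesis applies to $K \leq J_\theta \leq G_\theta$ and $\theta$. Lemma \ref{clifford} then gives the desired relation on $X(G,J,K)$. This set contains $X$, by Lemma \ref{sylow}(iii).

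\smallskip
\emph{Step 3: $\Irr(J \mid \xi) \sim_X \Irr(H \mid \xi)$.} If $K/L$ is a $p$-group, then $J = H$ by Lemma \ref{sylow}(i). Otherwise $K/L$ is a $p'$-group. Writing $L = L_p \times L_{p'}$, we see that $L_p$ is a central Sylow $p$-subgroup of $K$. So $K = L_p \times N$ for a $p'$-subgroup $N \unlhd G$, and $J = NH$. Similarly, the preimage of $\OB_p(H/L)$ is $L_{p'} \times Q$ for a $p$-subgroup $Q \unlhd H$.

Define $C$ and $Y$ as in Proposition \ref{coprime}. Each element of $X$ has the form $cy$ with $c \in L_{p'} \leq C$ and $y \in Q \cap X$, and $\CB_N(y) \leq H$ by the definition of $X$. Hence $X \subseteq CY$, and the proposition gives $\Irr(J) \sim_X \Irr(H)$. Finally, let $\chi$ be an irreducible character of $J$ or $H$ with $\chi(x) \neq 0$ for some $x \in X$. Then $Lx \subseteq X$, and $\chi$ lies over the character $l \mapsto \chi(lx)/\chi(x)$ of $L$. So corresponding characters lie over the same character of $L$, which proves Step 3.

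\smallskip
The theorem follows from Steps 2 and 3.
\end{proof}

We close by locating the two hypotheses of Theorem A in the argument. That $p$ is odd is used once, in Proposition \ref{coprime}, to recover a sign from its residue modulo $p$. Subnormality places $x$ in a normal $p$-subgroup of $H$. This matters only in Step 3, where it forces $N \cap H$ to be the centralizer on which the ordinary Glauberman correspondents are defined.

\end{document}
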